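\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Vor}{\mathcal{V}}
\newcommand{\Nm}{\mathrm{N}}

\title{The arithmetic of the heterotic zero-radius limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the $R\to0$ limits of both heterotic strings on a circle, for every Wilson line $A$. The outcome is decided by the number of Galois conjugates $A'$ of $A$ with $(A-A')^2\neq0$. If there are none the theory decompactifies, if there is exactly one it converges onto a periodic orbit, and in all other cases it does neither. We prove that the heterotic continued fraction is finite, periodic or aperiodic accordingly, and list the number fields generated by periodic Wilson lines; their degrees are $2,4,\ldots,18$. For rational Wilson lines of any given height we count exactly how many lead to each ten-dimensional theory. The answer involves Ramanujan's $\tau$-function, and the $Spin(32)/\Z_2$ theory is reached with limiting frequency $405/691$. Finally we show that the smallest radius that can be probed is $2/3$ (with $\alpha'=2$), below the value $1/\sqrt2$ reported earlier.
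\end{abstract}

\section{Introduction}

T-duality is usually summarized by saying that a small circle is a large circle in other variables. For the heterotic string the summary depends on the Wilson line $A$. At $A=0$ a shrinking circle is a growing circle of the same theory. At a Wilson line $\omega$ that preserves $so(16)\oplus so(16)$, it is a growing circle of the other heterotic theory \cite{Ginsparg}. At a generic Wilson line there is no limit, and the moduli wander chaotically \cite{HM}.

Keurentjes \cite{K} studied $R\to0$ at fixed $A$ and found four outcomes: decompactification to either ten-dimensional theory, convergence onto a periodic orbit, and chaos. He classified them along the line $\R\omega$. For the full 16-dimensional space of Wilson lines he proposed a continued fraction algorithm. He conjectured that it terminates for rational $A$, and left the description of the periodic Wilson lines open.

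Here we treat all Wilson lines. Suppose that the components of $A$ generate a number field $\Q(A)$. The \emph{conjugates} of $A$ are the vectors $\sigma A\in\C^{16}$, where $\sigma$ runs over the embeddings of this field in $\C$. We put
\begin{equation}\label{nu}
\nu(A)=\#\{\text{conjugates }A'\text{ of }A\ :\ (A-A')^2\neq0\}.
\end{equation}
The square is complex bilinear, so a non-zero vector can have square zero. If $A$ has a transcendental component we put $\nu(A)=\infty$. Our results are the following.
\begin{enumerate}
\item The limit $R\to0$ is a decompactification if $\nu=0$, converges onto a periodic orbit if $\nu=1$, and does neither if $\nu\geq2$. The continued fraction is respectively finite, eventually periodic, and aperiodic (Theorem \ref{main}).
\item The fields generated by periodic Wilson lines can be listed. They have even degree, at most 18 (Theorem \ref{fields}).
\item The number of rational Wilson lines of height $N$ that lead to each ten-dimensional theory is given by a closed formula, for all $N$ (Theorem \ref{count}).
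\item Every point of the moduli space has a description with $R\geq2/3$, and this is sharp (Theorem \ref{radius}). This corrects the value $R^2=1/2$ of \cite{K}.
\end{enumerate}

Parts of this picture are known. That decompactification requires a rational endpoint is classical reduction theory, recently applied to general symmetric moduli spaces in \cite{Baines}. Lukyanenko and Vandehey \cite{LV} proved that, for \emph{proper} higher-dimensional continued fractions, finite and periodic expansions correspond to parabolic and loxodromic fixed points. They interpret the latter as roots of quadratic equations in a Clifford algebra. The heterotic algorithm is not proper, and they show by examples that their theorem can fail without properness. The relation between closed geodesics and Salem numbers is developed in \cite{ERT,CM}. For prime $N$, the count in item 3 is equivalent to the formula of Chenevier and Lannes for Kneser neighbours \cite[Theorem A]{CL}, and our proof for general $N$ rests on their work.

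To our knowledge the new contributions are the criterion $\nu=1$, which can be tested directly on the components of $A$, the treatment of the improper algorithm, the count at all heights, and the value of the smallest radius.

Section \ref{warm} gives some low-dimensional examples, and section \ref{setup} fixes notation. The theorems are stated and proved in section \ref{zero}. The appendices contain a $p$-adic integral and a direct check of the counting formula.

\section{Warming-up: a line and a plane}\label{warm}

\subsection{A line of Wilson lines}

For $A=y\omega$ the dualities act on $y$ by $y\to y+2$, $y\to-y$ and $y\to-1/y$. As shown in \cite{K}, a reduced fraction $y=a/b$ leads to the other heterotic theory if $a$ and $b$ are both odd, and back to the original theory otherwise. Periodic orbits come from quadratic irrationals.

On this line $(A-A')^2=2(y-y')^2$ is non-zero for every conjugate $y'\neq y$. Hence $\nu=\deg y-1$, and our criterion reduces to the classical theorem of Lagrange.

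\subsection{A plane of Wilson lines}

Now take $A=(x,y,0^{14})$. The square factorizes over $\C$, so distinct conjugates can be null separated. Let $\varphi=(1+\sqrt5)/2$, $x=\varphi^{1/2}$ and $y=\varphi^{-1/2}$. The other three conjugates of $(x,y)$ are $(-x,-y)$ and $\pm(iy,-ix)$. Since
\[
(x\mp iy)^2+(y\pm ix)^2=0,
\]
only the first contributes to \eqref{nu}. This Wilson line has degree 4 and $\nu=1$.

The Wilson line $(\varphi^{1/2},\varphi^{1/2},0^{14})$ generates the same field, but has $\nu=3$. So does the criterion give $\nu=3$ for $(\sqrt2,\sqrt3,0^{14})$, although each component is quadratic. By Theorem \ref{main} the first of our three examples is periodic and the other two are not. Periodicity therefore cannot be read off from the field alone, nor from the components one at a time.

\section{The heterotic string on a circle}\label{setup}

\subsection{Charges and frames}

We set $\alpha'=2$. Let $\Lambda\subset\Q^{16}$ be $E_8\oplus E_8$ or the $Spin(32)/\Z_2$ lattice $D_{16}^+$, in the usual orthonormal coordinates. The charges $Q=(q;n,w)$, with $q\in\Lambda$ and $n,w\in\Z$, form the even self-dual lattice $\Pi$ of signature $(17,1)$, with $Q^2=q^2+2nw$ \cite{Narain}. To the moduli we associate the vectors
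\begin{equation}
X(R,A)=\frac1R\Big(A;-\frac{A^2+R^2}{2},1\Big),\qquad v_A=\Big(A;-\frac{A^2}2,1\Big).
\end{equation}
They satisfy $X^2=-1$, and a BPS state has mass $|X\cdot Q|$. The $X$ fill out hyperbolic space, with metric $(dR^2+dA^2)/R^2$. The \emph{ray} $R\to0$ at fixed $A$ is a geodesic ending on the null direction $v_A$. We will use repeatedly that
\begin{equation}\label{vv}
v_A\cdot v_B=-\tfrac12(A-B)^2 .
\end{equation}
The duality group $\Gamma$ consists of the isometries of $\Pi$ that preserve this sheet of the hyperboloid.

A \emph{frame} is a primitive null vector $u\in\Pi$ with $X\cdot u<0$. Taking $-u$ as the unit of Kaluza--Klein momentum describes the theory as a ten-dimensional string with gauge lattice $u^\perp/\Z u$, on a circle of radius $1/|X\cdot u|$. The original frame is $(0;-1,0)$. All others are of the form $u_B=N(B)\,v_B$ with $B$ rational, where the \emph{height} $N(B)$ is the least positive integer $N$ with
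\[
NB\in\Lambda,\qquad \tfrac12NB^2\in\Z .
\]
The height depends only on $B$ modulo $\Lambda$. The radius in the frame $u_B$ is
\begin{equation}\label{RB}
R_B=\frac{2R}{N(B)\,\big(R^2+(A-B)^2\big)} .
\end{equation}

Let $R_{\max}$ be the largest radius over all frames. This is a continuous function on the moduli space, and the sets $R_{\max}\leq c$ are compact. \emph{Decompactification} means $R_{\max}\to\infty$. Distinct frames obey $1\leq|u\cdot u'|\leq2\,|X\cdot u|\,|X\cdot u'|$, so at most one frame has radius greater than $\sqrt2$.

An element of $\Gamma$ has finite order, is parabolic, or is loxodromic. A loxodromic element has two null eigenvectors, with eigenvalues $\lambda^{\pm1}$ where $\lambda>1$, and acts as a rotation on their orthogonal complement. Its axis projects to a closed geodesic, and every closed geodesic arises this way. We say that the ray \emph{converges onto a periodic orbit} if it is asymptotic to such an axis. This is equivalent to $v_A$ being an eigenvector of a loxodromic element.

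\subsection{The continued fraction}

Shifts act by $v_A\to v_{A-q}$, with $q\in\Lambda$. T-duality, written as $(q;n,w)\to-(q;w,n)$, acts by
\begin{equation}\label{T}
v_A\ \to\ \tfrac12A^2\;v_{-2A/A^2}.
\end{equation}
Let $\Vor$ be the Voronoi polytope of $\Lambda$. For both lattices it lies in the ball $A^2\leq2$. It touches the boundary of the ball only at finitely many vertices, the \emph{deep holes}, which are the Weyl images of $\omega$ and have height 2 \cite[section 3.3]{K}.

The algorithm of \cite{K} is
\begin{equation}\label{alg}
A_0=A-q_0,\qquad A_{k+1}=-\frac{2A_k}{A_k^2}-q_{k+1}.
\end{equation}
Each digit $q_k$ is a nearest lattice vector, so that $A_k\in\Vor$. Ties are broken by a fixed rule. The algorithm stops if $A_k$ is $0$ or a deep hole. It is improper in the sense of \cite{LV}, because the inversion is not uniformly expanding near the deep holes.

We also need an elementary identity. If $B=\sum\mu_ip_i$ is a convex combination of points $p_i$, then
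\begin{equation}\label{bary}
B^2=\sum_i\mu_ip_i^2-\sum_{i<j}\mu_i\mu_j(p_i-p_j)^2 .
\end{equation}
It implies that there is a constant $C$ such that every $B\in\Vor$ has a deep hole $\omega'$ with
\begin{equation}\label{hole}
|B-\omega'|\leq C\,(2-B^2).
\end{equation}
To see this, expand $B$ in the vertices of $\Vor$ and let $\mu_i$ be the largest weight. If $p_i$ is not a deep hole, then $2-B^2$ is bounded below by a positive constant. If it is one, the terms of the double sum that contain $i$ add up to at least a constant times $|B-p_i|$.

\section{The limit of vanishing radius}\label{zero}

\begin{theorem}\label{main}
Let $A\in\R^{16}$ be a Wilson line of either heterotic string.
\begin{enumerate}
\item[(a)] The following are equivalent: $\nu(A)=0$; $A$ is rational; the ray decompactifies; the expansion \eqref{alg} is finite.
\item[(b)] The following are equivalent: $\nu(A)=1$; the ray converges onto a periodic orbit; the expansion is infinite and its digits are eventually periodic.
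\item[(c)] If $\nu(A)\geq2$, the ray returns to the compact set $R_{\max}\leq\sqrt2$ at arbitrarily small $R$, and converges onto no periodic orbit. The expansion is infinite and not eventually periodic.
\end{enumerate}
\end{theorem}

The proof occupies the next three subsections.

\subsection{Decompactification}

If $\nu(A)=0$, then by \eqref{vv} and Galois symmetry the conjugates of $v_A$ are mutually orthogonal null vectors. Their span is Galois invariant, and hence defined over $\Q$. A null rational subspace of a Lorentzian space is a line. The conjugates all have last component 1, so they coincide, and $A$ is rational. The converse is clear.

For rational $A$, equation \eqref{RB} gives $R_A=2/(N(A)R)\to\infty$. For irrational $A$, the radius in each fixed frame tends to zero with $R$. The sets where the various frames have radius above $\sqrt2$ are open and disjoint. If a tail of the ray lay in their union, it would lie in one of them, which is impossible. So the ray keeps returning to $R_{\max}\leq\sqrt2$.

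Dualities preserve primitive vectors. For rational $A$, equation \eqref{T} therefore gives
\[
N(A_{k+1})=\tfrac12A_k^2\,N(A_k).
\]
The height decreases strictly until the algorithm stops, which proves the conjecture of \cite{K}. Conversely, a finite expansion expresses $A$ as an image of $0$ or $\omega$, so $A$ is rational. This proves (a). Part (c) will follow once (b) is established.

The dual theory can be written down without running the algorithm. Let $N=N(A)$. The map $k(Q)=q-wA$ is an isometry from $u_A^\perp/\Z u_A$ onto the lattice
\begin{equation}\label{LA}
\Lambda_A=\big\{\,q-wA\ :\ q\in\Lambda,\ w\in\Z,\ q\cdot A-\tfrac12wA^2\in\Z\,\big\}.
\end{equation}
This is the familiar Lorentzian form of Kneser's neighbour construction \cite{Kneser,CS}. The dual has gauge lattice $\Lambda_A$, and its moduli are
\[
R^\vee=\frac2{NR},\qquad A^\vee\equiv q-wA \pmod{\Lambda_A},
\]
where $(q;n,w)$ is any charge with $N(n+q\cdot A-\frac12wA^2)=1$. Indeed, in the new frame $R^\vee X$ is the sum of $A^\vee$, a multiple of $u_A$, and a winding vector $u'$ with $u'\cdot u_A=-1$. Applying $k$, which annihilates $X$ and $u_A$, gives the formula for $A^\vee$.

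\subsection{Periodic orbits}\label{orbits}

Suppose first that $gv_A=\lambda v_A$, with $g\in\Gamma$ loxodromic. The eigenvalue $\lambda$ is simple, so the components of $A$ lie in $\Q(\lambda)$. It is also the last component of $gv_A$, so $\Q(A)=\Q(\lambda)$. The conjugate $v_{\sigma A}$ is an eigenvector of $g$ with eigenvalue $\sigma\lambda$. Since $g$ is an isometry, $v_A\cdot v_{\sigma A}\neq0$ forces $\sigma\lambda=\lambda^{-1}$. Hence $\nu\leq1$. Moreover $\lambda$ is an algebraic unit different from $\pm1$, so it is irrational, and $\nu=1$.

Now suppose that $\nu(A)=1$, and put $K=\Q(A)$. We construct a loxodromic element in three steps.

\emph{The conjugates come in pairs.} By Galois symmetry, each conjugate of $A$ has exactly one \emph{partner}, a conjugate from which it is not null separated. The Gram matrix of the $v_{\sigma A}$ thus has exactly one non-zero entry in each row and column. These vectors are therefore linearly independent, and they span a non-degenerate subspace $W$ defined over $\Q$. In particular
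\[
[K:\Q]=2m\leq18 .
\]

\emph{The field has a suitable unit.} Every Galois automorphism that fixes $A$ fixes its partner $A'$. So $A'$ has components in $K$, and $A'=\iota A$ for an involution $\iota$ of $K$. The partner of $\sigma A$ is $\sigma\iota A$. Let $F$ be the fixed field of $\iota$.

Distinct real vectors are never null separated. Hence $K$ has exactly two real embeddings, the identity and $\iota$. For a non-real embedding,
\[
(\sigma A-\overline{\sigma A})^2=-4\,(\mathrm{Im}\,\sigma A)^2\neq0 ,
\]
so $\sigma\iota=\bar\sigma$. It follows that $F$ is totally real. By Dirichlet's theorem the unit groups of $K$ and $F$ have ranks $m$ and $m-1$. Hence there is a unit $\lambda>1$ in $K$ with $\lambda\,\iota(\lambda)=1$. (Units of relative norm one play a similar role in \cite{Bekki}.)

\emph{The unit gives a duality.} Define $g$ to be the identity on $W^\perp$, and let
\[
g\,v_{\sigma A}=\sigma(\lambda)\,v_{\sigma A}.
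\]
This map commutes with the Galois action, so it is rational. It is an isometry, because partners are multiplied by reciprocal numbers. Both $g$ and $g^{-1}$ satisfy monic integer polynomials. Therefore $\Pi'=\sum_{j\in\Z}g^j\Pi$ is a lattice, and it is preserved by $g$. The map $g$ permutes the finitely many sublattices of $\Pi'$ of index $[\Pi':\Pi]$. Some positive power of $g$ thus preserves $\Pi$, and this power is a loxodromic element of $\Gamma$ with eigenvector $v_A$.

This proves the first equivalence in (b). It also identifies the periodic orbit, as the geodesic that joins $A$ to its only other real conjugate.

\subsection{Periodic expansions}

Suppose that the expansion is infinite, and that the digits after step $k$ have period $l$. Let $g\in\Gamma$ implement one period, and put $v=v_{A_k}$. By \eqref{T},
\[
g^jv=w_j\,v_{A_{k+jl}},
\]
with $w_j>0$ strictly decreasing. The vectors $g^jv$, $j\geq0$, are therefore distinct and bounded.

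It follows that $g$ has infinite order. If $g$ were parabolic, some power of it would be a shift in a suitable frame. Under repeated shifts a null vector is either fixed or grows quadratically, so this is excluded too. Thus $g$ is loxodromic. Boundedness means that $v$ has no component along the expanding eigenvector, that is, $v$ is orthogonal to the contracting one. Orthogonal real null vectors are proportional. Hence $A_k$ is a loxodromic fixed point, and so is $A$.

For the converse we follow the second endpoint of the axis, as in \cite{LV}. An extra argument is needed near the deep holes. Let $\nu(A)=1$, and let $A'_k$ be the image of the partner $A'$ under the duality that takes $A$ to $A_k$. Both $A_k$ and $A_k'$ are irrational. The semicircles $\ell_k$ joining them all project to the same closed geodesic. Consequently $R_{\max}$ is bounded on their union, and only finitely many distinct $\ell_k$ meet any compact set.

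The diameters $\delta_k=|A_k-A_k'|$ obey
\[
\delta_{k+1}=\frac{2\,\delta_k}{|A_k|\,|A_k'|}.
\]
We claim that $\delta_k$ does not tend to zero. If it did, we would have $\delta_{k+1}<\delta_k$, and so $|A_k||A_k'|>2$, for infinitely many $k$. For these $k$ we have $|A'_k|>\sqrt2$, hence $|A_k|>\sqrt2-\delta_k$, hence $2-A_k^2<3\delta_k$. By \eqref{hole} there is a deep hole within distance $3C\delta_k$ of $A_k$.

At the top of $\ell_k$ the radius is $\delta_k/2$, and the Wilson line is within $(3C+\frac12)\delta_k$ of this deep hole. By \eqref{RB}, the radius in the frame of the deep hole is at least a constant times $1/\delta_k$. This contradicts the boundedness of $R_{\max}$, and proves the claim.

So there is a $\delta>0$ with $\delta_k\geq\delta$ for infinitely many $k$. Each of these $\ell_k$ contains a point with $R=\delta/2$ whose Wilson line is within $\delta/2$ of $\Vor$. Such points form a compact set, so only finitely many distinct $\ell_k$ occur among them. Some value of $A_k$ must then repeat, and the expansion is periodic from there on. This completes the proof of Theorem \ref{main}. \qed

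\subsection{The fields that occur}

\begin{theorem}\label{fields}
A number field $K\subset\R$ equals $\Q(A)$ for some periodic Wilson line $A$ if and only if
\begin{enumerate}
\item[(i)] $K$ is a quadratic extension of a totally real field and has exactly two real embeddings, and
\item[(ii)] either $[K:\Q]\leq16$, or $[K:\Q]=18$ and the discriminant of $K$ is a square.
\end{enumerate}
All degrees $2,4,\ldots,18$ occur.
\end{theorem}

\begin{proof}
Condition (i) and the bound on the degree were obtained in section \ref{orbits}. In degree 18, the coordinates $c_i$ of $v_A$ in a basis of $\Pi$ form a basis of $K$. Since $\det\Pi=-1$, the Gram determinant of the conjugates of $v_A$ is $-\det(\sigma c_i)^2$. Computed from the nine pairs of partners, it is $-\Nm_{F/\Q}(v_A\cdot v_{A'})^2$. So the discriminant is a square.

For the converse we use the trace form construction, which is standard in the realization of Salem numbers by isometries; compare \cite{Brandhorst,CM}. Write $K=F(\sqrt D)$ and $[F:\Q]=m$. For $c\in F^\times$, give the rational vector space $K$ the form
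\[
b_c(x,y)=\mathrm{Tr}_{K/\Q}\big(c\,x\,\iota(y)\big).
\]
Modulo squares, the discriminant of $K$ is $\Nm(D)$, and $\det b_c=(-1)^m\Nm(D)$. The signature is $(2m-1,1)$ if $c$ is positive at the real places where $D$ is negative.

It is enough to embed some $(K,b_c)$ isometrically in $\Pi\otimes\Q$. The primitive idempotents of $K\otimes\C$ are null, mutually conjugate, and paired only with their images under $\iota$. The one belonging to the given real embedding then maps to a multiple of some $v_A$, with $\Q(A)=K$ and $\nu(A)=1$.

For $m\leq7$ take $c=1$. A rational form embeds in any form of dimension at least three larger, provided it does so over $\R$ \cite[\S\S63, 66]{OM}.

For $m=9$ let $b_c'=b_c$. For $m=8$ let $b_c'$ be the sum of $b_c$ and the positive form $\langle1,-\Nm(D)\rangle$. In both cases $b_1'$ has the dimension, determinant and signature of $\Pi$. By Hilbert reciprocity their Hasse invariants differ at an even number of primes $p$.

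Above each such $p$ there is a place of $F$ that does not split in $K$, for otherwise $b_1'$ would be hyperbolic over $\Q_p$, as $\Pi$ is. Select one such place for each $p$. There is a $c\in F^\times$ whose Hilbert symbol $(c,D)$ is $-1$ at exactly the selected places \cite[71:19]{OM}. Passing from $b_1$ to $b_c$ multiplies the Hasse invariant at $p$ by the product of the symbols $(c,D)$ above $p$ \cite{BCM}, and leaves the signature unchanged. By Hasse--Minkowski, $b_c'\cong\Pi\otimes\Q$.

Finally, totally real fields exist in every degree, and each contains a $D$ with exactly one positive conjugate. For $m=9$, replacing $D$ by $D\,\Nm(D)$ preserves the signs and makes the norm a square.
\end{proof}

\subsection{Counting the duals}

We return to rational Wilson lines, and ask which of the two theories $\Lambda_A$ describes.

The parity rule of section \ref{warm} has no extension to all Wilson lines. In fact, for any modulus $M$ and any frame $u$, the Wilson lines with $u_A\equiv u \pmod M$ contain a dense subset of each type. Over $\Z_p$ the spin group of $\Pi$ acts transitively on primitive null vectors, since $\Pi\otimes\Z_p$ contains two hyperbolic planes. By strong approximation \cite[chapter 7]{PR}, a frame of either type can be moved by $\Gamma$ into the residue class of $u$. Its orbit under the congruence subgroup of level $M$ stays in that class, and is dense because this subgroup has finite covolume.

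There is nevertheless an exact count. Let $\tau$ be Ramanujan's function and $L(z)=\sum\tau(n)n^{-z}$. Define integers $n_N$ and $d_N$ by
\begin{equation}\label{series}
\sum_{N\geq1}\frac{n_N}{N^z}=\frac{\zeta(z-15)\,\zeta(z-8)}{\zeta(z)\,\zeta(z-7)},\qquad
\sum_{N\geq1}\frac{d_N}{N^z}=\frac{L(z-4)}{L(z)}\;\frac{\zeta(z-11)\,\zeta(z-8)}{\zeta(z-4)\,\zeta(z-7)} .
\end{equation}

\begin{theorem}\label{count}
Modulo $\Lambda$, either theory has $n_N$ Wilson lines of height $N$. The number of these that decompactify to the other theory is
\[
\frac{405}{691}\,(n_N-d_N)\quad\text{from }E_8\times E_8,\qquad
\frac{286}{691}\,(n_N-d_N)\quad\text{from }Spin(32)/\Z_2 .
\]
From either starting point, the fraction that ends in the $Spin(32)/\Z_2$ theory is $405/691+O(N^{-4})$.
\end{theorem}

\begin{proof}
For functions $f$ on the set of even self-dual lattices in $\Lambda\otimes\Q$, define
\[
(H_Nf)(\Lambda)=\sum_{A\bmod\Lambda,\ N(A)=N}f(\Lambda_A).
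\]
The group $(\Lambda\otimes\Q)/\Lambda$ is the direct sum of its $p$-primary parts. Both the power of $p$ in $N(A)$ and the lattice $\Lambda_A\otimes\Z_p$ depend only on the $p$-part of $A$. Hence $H_N$ is the product of the $H_{p^k}$ over the prime power factors of $N$.

Each $H_{p^k}$ commutes with the $p$-adic orthogonal group, so it is a Hecke operator at $p$. Its eigenvalue $h(p^k)$ on a Hecke eigenfunction is determined by the 16 eigenvalues $\beta$ of the Satake parameter. Appendix \ref{local} shows that
\begin{equation}\label{GK}
\sum_{k\geq0}h(p^k)\,p^{-kz}=\prod_\beta\frac{1-\beta\,p^{7-z}}{1-\beta\,p^{8-z}} .
\end{equation}

For the constant function, the $\beta$ are $1$ and $p^j$ with $-7\leq j\leq7$. The product telescopes to the Euler factor of the first series in \eqref{series}. So there are $n_N$ Wilson lines of height $N$.

We now quote Chenevier and Lannes \cite[Theorem A and \S\S5.2, 7.2]{CL}. The function $\chi$ that equals $405$ on lattices isometric to $E_8\oplus E_8$, and $-286$ on those isometric to $D_{16}^+$, is a Hecke eigenfunction. Its standard parameter is $\Delta_{11}[4]\oplus[7]\oplus[1]$. Explicitly, writing $\tau(p)=p^{11/2}(\alpha_p+\alpha_p^{-1})$, its $\beta$ are
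\[
\alpha_p^{\pm1}p^{j}\quad(j=\pm\tfrac12,\pm\tfrac32),\qquad p^j\quad(-3\leq j\leq3),\qquad 1 .
\]
For these three groups \eqref{GK} telescopes to the Euler factors of $L(z-4)/L(z)$, of $\zeta(z-11)/\zeta(z-4)$, and of $\zeta(z-8)/\zeta(z-7)$ respectively. Hence $H_N\chi=d_N\chi$.

If $y$ Wilson lines of the $E_8\times E_8$ theory lead to the other theory, this equation reads
\[
405\,(n_N-y)-286\,y=405\,d_N .
\]
That is the first formula. The second follows by evaluating at $D_{16}^+$.

The Euler factors in \eqref{series} give $n_N\geq N^{15}/\zeta(15)$. By Deligne's bound $|\alpha_p|=1$, the second series is $\zeta(z-11)$ times a series that converges absolutely at $z=11$. So $d_N=O(N^{11})$, and the last statement follows.
\end{proof}

For a prime $p$ one finds $n_p-d_p=(p^4-1)(1+p^{11}-\tau(p))$, in agreement with \cite{CL}. The first values of $(n_N-d_N)/691$ are
\begin{equation}\label{values}
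0,\quad45,\quad20480,\quad1555200\qquad(N=1,2,3,4).
\end{equation}
Appendix \ref{check} confirms them by direct enumeration.

\subsection{The smallest radius}

The smallest radius that can be probed is the minimum of $R_{\max}$ over the moduli space. In \cite{K} it was located at the point with gauge algebra $so(10)^2\oplus su(8)$, where $R^2=1/2$. There is a lower point.

\begin{theorem}\label{radius}
Everywhere in the moduli space $R_{\max}\geq2/3$. Equality holds at exactly one point, given in an $E_8\times E_8$ frame by
\begin{equation}\label{point}
R=\tfrac23,\qquad A=\Big(\tfrac56,\big(\tfrac16\big)^7;\ \tfrac23,\tfrac13,\tfrac13,0^5\Big).
\end{equation}
\end{theorem}

\begin{proof}
Work in an $E_8\times E_8$ frame of largest radius, so that $R^2+A^2\geq2$. By shifts and Weyl reflections we may take $A=(a;a')$, with $a$ and $a'$ in the $E_8$ alcove
\[
a_2\geq\dots\geq a_7\geq|a_8|,\qquad a_1+a_8\geq a_2+\dots+a_7,\qquad a_1+a_2\leq1 .
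\]
Put $s=2(1-a_1)$ and $h=1-a^2$. The nine vertices of the alcove are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|c|c|c|}
\hline
\text{vertex }p & s & h & (p-p_*)^2\\ \hline
p_k=\big(1-\frac1k,(\frac1k)^{k-1},0^{8-k}\big),\quad 1\leq k\leq6 & \frac2k & \frac1k & \frac1k-\frac19\\
p_7=\big(\frac78,(\frac18)^6,-\frac18\big) & \frac14&\frac18&\frac7{72}\\
p_8=(1,0^7)&0&0&\frac29\\
p_*=\big(\frac56,(\frac16)^7\big)&\frac13&\frac19&0\\ \hline
\end{array}
\]
In these coordinates $\omega=(p_8;p_8)$.

Every vertex other than $p_*$ has $h=s/2$ and $(p-p_*)^2\geq s/2-1/9$. Expand $a$ in the vertices, and let $\mu$ be the weight of $p_*$. Dropping the double sum in \eqref{bary} gives
\begin{equation}\label{i1}
h\geq\frac s3,\qquad h\geq\frac s2-\frac{\mu}{18}.
\end{equation}
Keeping the terms of the double sum that contain $p_*$ gives
\begin{equation}\label{i2}
h\ \geq\ \frac s2-\frac\mu{18}+\mu\Big(\frac s2-\frac19-\frac\mu{18}\Big)\ \geq\ \frac s2+\mu\Big(\frac s2-\frac29\Big)\ \geq\ \min\Big(\frac s2,\ s-\frac29\Big).
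\end{equation}

Let $S=s+s'$ and $R_0^2=h+h'=2-A^2$, so that $R\geq R_0$. Distinguish whether or not one of the two factors has $h\geq s/2$. Then \eqref{i1} and \eqref{i2} give
\[
R_0^2\geq\frac S3,\qquad R_0^2\geq\min\Big(\frac S2-\frac1{18},\ S-\frac49\Big).
\]
The first bound exceeds $4S^2/9$ for $0<S<3/4$. The second exceeds $4S^2/9$ for $3/4\leq S<1$, equals $4/9$ at $S=1$, and exceeds $4/9$ for $S>1$. Therefore
\begin{equation}\label{key}
R_0\geq\tfrac23\min(S,1),
\end{equation}
and equality requires $S=0$ or $S=1$. For equality at $S=1$, one factor must have $h=s/2-1/18$, so it is $p_*$. The other has $s=2/3$ and $h=1/3$. It has $\mu=0$ by \eqref{i2}, and is then the vertex $p_3$ by \eqref{bary}.

Suppose now that $R\leq2/3$. Then \eqref{key} gives $S\leq1$ and $S\leq\frac32R_0$. Since $(A-\omega)^2=S-R_0^2$, equation \eqref{RB} yields
\[
\frac{R}{R_\omega}=R^2-R_0^2+S\ \leq\ \tfrac43(R-R_0)+\tfrac32R_0\ \leq\ \tfrac32R .
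\]
So $R_\omega\geq2/3$. Equality requires $R=R_0$ and equality in \eqref{key} with $S>0$. Up to exchange of the two $E_8$ factors, this is the point \eqref{point}.

It remains to show that no frame has radius above $2/3$ at this point. Suppose $R_B>2/3$, with $N(B)$ minimal. Moving $B$ into the product of the two alcoves by the affine Weyl group preserves $N(B)$ and does not increase $|A-B|$. For $B=0$ and $B=\omega$ one computes $R_B=2/3$, so $0<B^2<2$. The duality $B\to2B/B^2$ fixes the point \eqref{point}, because $R^2+A^2=2$ there. It therefore produces a frame with the same radius and smaller height, a contradiction.
\end{proof}

The point \eqref{point} is the vertex obtained by deleting nodes 3 and 13 from the Dynkin diagram of $\Pi$, in the numbering of \cite{K}. Its gauge algebra is $su(12)\oplus e_6$. It lies on the hyperplane $A\cdot\omega=3/2$ over which $A^2$ was maximized in \cite{K}, and has $A^2=14/9$, more than the value $3/2$ found there.

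\section{Discussion and conclusions}

The outcome of the zero-radius limit is fixed by the arithmetic of the Wilson line. For algebraic $A$, computing $\nu(A)$ is a finite calculation. It decides whether the theory decompactifies, becomes periodic or does neither, whereas running the algorithm for finitely many steps can never establish the last case. For example, every irrational Wilson line with components in a single real quadratic field is periodic. No Wilson line of odd degree, or of degree above 18, is periodic.

The two ten-dimensional theories are not reached equally often. At large height the $Spin(32)/\Z_2$ theory is favoured in the ratio $405:286$, whichever theory one starts from. This is the ratio of the weights $1/|\mathrm{Aut}\,\Lambda|$ in the mass formula. The dependence on the starting point is carried entirely by the coefficients $d_N$.

We have not subdivided the class $\nu\geq2$. In particular, we do not decide which of these rays stay in a compact region of the moduli space. On the line $\R\omega$ this question already contains the open problem of whether cubic irrationals have bounded partial quotients.

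\appendix
\section{The local factor}\label{local}

Equation \eqref{GK} is an instance of the Gindikin--Karpelevich formula \cite{Langlands}. We derive it in terms of lattices, which also fixes the normalizations.

In this appendix everything is defined over $\Z_p$. Let $\Lambda$ be a sum of $r$ hyperbolic planes, let $V=\Lambda\otimes\Q_p$, and form $\Pi$ as before. Write $\|\cdot\|$ for the $p$-adic maximum norm defined by $\Pi$, and also for that on bivectors. The height of $A$ is $\|v_A\|$. Split off one plane,
\[
\Lambda=\Lambda_0\oplus\Z_pe\oplus\Z_pf,\qquad e^2=f^2=0,\qquad e\cdot f=1 .
\]

For an even self-dual lattice $M\subset V$, write $M\cap\Q_pe=\Z_p\,ae$, and let $M_0$ be the projection of $M\cap e^\perp$ to $V_0=\Lambda_0\otimes\Q_p$. Define recursively
\[
\Phi(M)=|a|^t\,\Phi_0(M_0),
\]
starting from the constant 1 in rank zero. These are the Hecke eigenfunctions that define the Satake isomorphism. The eigenvalues of the parameter of $\Phi$ are $p^{\pm(t-r+1)}$ together with those of $\Phi_0$, and every parameter arises in this way.

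Give $\Lambda$ volume one. Since $\Phi(\Lambda)=1$, the generating function of the eigenvalues $h(p^k)$ is
\[
I(z)=\int_V\|v_A\|^{-z}\,\Phi(\Lambda_A)\,dA .
\]
We evaluate it for large $\mathrm{Re}\,z$, using
\[
J(\kappa)=\int_{\Q_p}\max(1,|\xi|)^{-\kappa}\,d\xi=\frac{1-p^{-\kappa}}{1-p^{1-\kappa}} .
\]

Write $A=\xi e+\eta f+B$ with $B\in V_0$. Then $v_A=v+\xi\hat e$, where $v=v_{\eta f+B}$ and $\hat e=(e;-\eta,0)$. The null plane $P$ spanned by $v$ and $\hat e$ does not depend on $\xi$. For $M=\Lambda_A$, the map $k$ of \eqref{LA} sends $\Pi\cap P$ onto $M\cap\Q_pe$, and $\Pi\cap P^\perp$ onto $M\cap e^\perp$. Hence $|a|=\|v_A\|/\|v\wedge\hat e\|$, and $M_0$ does not depend on $\xi$.

Put $Y=\|\hat e\|=\max(1,|\eta|)$ and $H=\|v\wedge\hat e\|/Y$. Then $\|v_A\|=\max(H,Y|\xi-\xi_0|)$ for some $\xi_0$. The integral over $\xi$ is therefore
\[
J(z-t)\,H^{1-z}\,Y^{-1-t}\,\Phi_0(M_0).
\]

Next pass to the quotient $\hat e^\perp/\Q_p\hat e$. Its lattice is the sum of $\Lambda_0$ and a hyperbolic plane, and $H$ is the norm of the image of $v$. The image of $(0;1,0)$ has norm $1/Y$, so $(0;\theta,0)$ is primitive in the quotient if $|\theta|=Y$. Take it as the unit of momentum. Then $v$ has winding number $\theta$ and $V_0$-component $B$, so its image is $\theta\,v_{B/\theta}$. It follows that
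\[
H=Y\,\|v_{B/\theta}\|,\qquad M_0=(\Lambda_0)_{B/\theta}.
\]
The integral over $B$ now gives $J(z-t)\,Y^{2r-2-z-t}\,I_0(z-1)$, where $I_0$ is the integral for $\Lambda_0$. Integrating over $\eta$,
\[
I(z)=J(z-t)\,J(z+t-2r+2)\,I_0(z-1).
\]
By induction on $r$,
\[
I(z)=\prod_\beta\frac{1-\beta\,p^{r-1-z}}{1-\beta\,p^{r-z}} .
\]
For $r=8$ this is \eqref{GK}.

\section{Heights two, three and four}\label{check}

We check \eqref{values} by hand for the $E_8\times E_8$ theory. Nothing in the proofs depends on this.

Write $A=(a;a')/N$, where $a$ and $a'$ are shortest representatives of classes in $E_8/NE_8$. The numbers of classes, sorted by the norm of such a representative, are
\[
\begin{array}{|c|ccccccccc|}
\hline
\text{norm}&0&2&4&6&8&10&12&14&16\\ \hline
N=2&1&120&135&&&&&&\\
N=3&1&240&2160&2240&1920&&&&\\
N=4&1&240&2160&6720&17280+120&15120&15120&8640&135\\ \hline
\end{array}
\]
The 120 classes of norm 8 in the last row are represented by doubled roots. Unless $A$ is a deep hole, T-duality takes a Wilson line of height $N$ to $-(a;a')/N'$, of height $N'=(a^2+a'^2)/(2N)<N$. Height one always leads back to the original theory.

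For $N=2$ the theory changes only for norms $(4,4)$. This gives $135^2=405\cdot45$ Wilson lines.

For $N=3$ we need $N'=2$, with both vectors congruent modulo 2 to vectors of norm 4. This selects the norms $(4,8)$ and $(8,4)$, and gives $2\cdot2160\cdot1920=405\cdot20480$.

For $N=4$ the doubled roots do not contribute. The case $N'=2$ selects the norms $(4,12)$ and $(8,8)$. In the case $N'=3$ the classes modulo 3 must have norms 4 and 8, which selects $(8,16)$ and $(10,14)$. Including both orders, the total is
\[
2\cdot2160\cdot15120+17280^2+2\cdot17280\cdot135+2\cdot15120\cdot8640=629\,856\,000 .
\]
This equals $405\cdot1555200$, as Theorem \ref{count} requires.

\end{document}
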